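\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{definition}{\sc Definition}
\newtheorem*{axiomiia}{\sc Independence of Irrelevant Alternatives (IIA)}
\newtheorem*{axiomie}{\sc Ignorance Equivalence (IE)}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\co}{co}

\title{\bf A Short Proof of the Menu Characterization of Posterior-Separable Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
De Oliveira and Mensch (2025) prove that a rationally inattentive preference over menus satisfies \emph{Independence of Irrelevant Alternatives} and \emph{Ignorance Equivalence} exactly when it has a posterior-separable cost that is joint-directionally differentiable or, equivalently, that gives every menu a unique optimal hyperplane. We give a short, self-contained proof of this theorem, including the uniqueness of the representation. Under the axioms, the set of acts that add no value to a menu is a fixed set translated by the menu's ignorance equivalent. The representation and the uniqueness of the hyperplane both follow from this identity.
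\end{abstract}

\section{Introduction}

An agent who can learn before acting must weigh better decisions against the cost of information. Applications of rational inattention usually take this cost to be \emph{posterior separable}: a distribution $\pi$ of posterior beliefs costs
\[
c(\pi)=\int\psi\,d\pi
\]
for some convex function $\psi$. If $\phi_F(p)$ is the best expected utility that a menu $F$ offers at belief $p$, the agent then maximizes the expectation of $\phi_F-\psi$. As in Bayesian persuasion \citep{AM95,KG11}, the problem is solved by an \emph{optimal hyperplane}, an affine function that lies above $\phi_F-\psi$ and is as low as possible at the prior.

\citet{dOM25} identify the behavior behind this model with two axioms on preferences over menus. Independence of Irrelevant Alternatives says that two additions to a menu that are worthless separately are worthless together. Ignorance Equivalence says that every menu is exactly as good as some single act that would add nothing to it. Their main theorem states that a rationally inattentive preference satisfies the axioms if and only if it has a posterior-separable cost with unique optimal hyperplanes, and that this uniqueness amounts to a smoothness condition on $\psi$. To get from the axioms to the representation, they recover the cost by a duality theorem, normalize $\psi$ by an induction on dimension, and rule out kinks by perturbing a suitable menu.

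In this paper we replace these steps with one identity. Let $I(F)$ be the set of acts that add no value to $F$, with acts viewed as affine functions of the belief, and let $\psi^*$ be the upper envelope of $I(\{0\})$. The first axiom implies, in a few lines, that every ignorance equivalent $h$ of $F$ satisfies
\[
\sup_{f\in I(F)}f=h+\psi^*.
\]
The left side is at least $\phi_F$. So $h$ lies above $\phi_F-\psi^*$, and this gives the representation. The left side also does not depend on $h$. So $h$ is determined wherever $\psi^*$ is finite, and this gives the uniqueness of the hyperplane. The function $\psi^*$ needs no normalization, and the only outside results we use are three textbook forms of the separation theorem.

\section{Model}

The model is that of \citet{dOM25}. There is a finite state space $\Omega$ and a mixture space $X$ of consequences. An \emph{act} maps $\Omega$ to $X$, and a \emph{menu} is a nonempty finite set of acts. We write $h$ for the menu $\{h\}$. For a belief $q\in\Delta(\Omega)$, let $\Pi(q)$ be the set of finitely supported distributions on $\Delta(\Omega)$ with mean $q$.

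\subsection{Rationally inattentive preferences}

A preference $\succsim$ over menus is \emph{rationally inattentive} \citep{DDMO17} if it is represented by a real-valued function
\[
V(F)=\max_{\pi\in\Pi(p_0)}\left[\int\phi_F\,d\pi-c(\pi)\right],
\qquad
\phi_F(p)=\max_{f\in F}\sum_\omega u(f(\omega))p(\omega).
\]
Here $p_0$ is the prior, $u:X\to\mathbb R$ is a utility function whose image is $\mathbb R$, and $c:\Pi(p_0)\to\mathbb R\cup\{\infty\}$ is the cost of information. A distribution attaining the maximum is \emph{optimal} for $F$. Adding a constant to $c$, we assume $\min c=0$.

We identify an act $f$ with the function $f(p)=\sum_\omega u(f(\omega))p(\omega)$. Since $u$ is onto, the acts are then exactly the affine functions on $\Delta(\Omega)$, and every affine function on a convex set of beliefs extends to an act. Inequalities between functions are pointwise. Because $\int h\,d\pi=h(p_0)$ for every act $h$ and every $\pi\in\Pi(p_0)$, we have
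\begin{gather}
F\subseteq G\ \Longrightarrow\ V(F)\le V(G),\label{eq:mono}\\
V(h)=h(p_0),\qquad V(F+h)=V(F)+h(p_0),\label{eq:shift}
\end{gather}
where $F+h=\{f+h:f\in F\}$.

\subsection{Posterior-separable cost}

A function $\psi:\Delta(\Omega)\to\mathbb R\cup\{\infty\}$ \emph{represents} $\succsim$ if $\succsim$ is rationally inattentive with cost $c(\pi)=\int\psi\,d\pi$. This is a \emph{posterior-separable representation}, and $\psi$ is its \emph{measure of uncertainty}. Write $\dom\psi=\{p:\psi(p)<\infty\}$, and let $\ri$ denote relative interior.

\begin{definition}
A measure of uncertainty $\psi$ is \emph{canonical} if it is convex and lower-semicontinuous, $\psi\ge0$, $\psi(p_0)=0$, and $p_0\in\ri(\dom\psi)$.
\end{definition}

\subsection{Unique Hyperplane Property}

Suppose that $\psi\ge0$ represents $\succsim$ and that $\psi(p_0)=0$. With $N_F=\phi_F-\psi$, which equals $-\infty$ outside $\dom\psi$, we have
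\[
V(F)=\max_{\pi\in\Pi(p_0)}\int N_F\,d\pi.
\]
An act $h$ is an \emph{optimal hyperplane} for $F$ if $N_F\le h$ and $h(p_0)=V(F)$.

\begin{definition}\label{def:uhp}
The measure $\psi$ has the \emph{unique hyperplane property (UHP)} if every menu has an optimal hyperplane, and any two optimal hyperplanes for the same menu agree on $\dom\psi$.
\end{definition}

\subsection{Joint-Directional Differentiability}

An act $f$ is \emph{tangent} to $\psi$ at $p$ if $f\le\psi$ and $f(p)=\psi(p)$.

\begin{definition}\label{def:jdd}
The measure $\psi$ satisfies \emph{joint-directional differentiability (JDD)} if the following holds. Whenever $p_0\in\co\{p_1,\dots,p_K\}$, and $f_1,\dots,f_K,d$ are acts such that $f_i$ and $f_i+d$ are both tangent to $\psi$ at $p_i$ for every $i$, we have $d=0$ on $\dom\psi$.
\end{definition}

\noindent\textbf{Remark:} These are the definitions of \citet{dOM25}, written without coordinates. They fix an affine bijection $p\mapsto\bar p$ from $\aff(\dom\psi)$ to $\mathbb R^M$ and set $\bar\psi(\bar p)=\psi(p)$. On $\dom\psi$, each act is then $k+\lambda\cdot\bar p$ for a unique constant $k$ and slope $\lambda$. Their UHP asks that each $F$ have exactly one $\lambda$ with $N_F(p)\le V(F)+\lambda\cdot(\bar p-\bar p_0)$ on $\dom\psi$, which is Definition~\ref{def:uhp}. Their JDD excludes any $\delta\neq0$, beliefs $p_i\in\dom\psi$ with $p_0\in\co\{p_1,\dots,p_K\}$, and slopes $\lambda_i$ such that
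\[
\lambda_i,\ \lambda_i+\delta\in\partial\bar\psi(\bar p_i)
\quad\text{and}\quad
\delta\cdot(\bar p_i-\bar p_0)=0\quad\text{for all }i.
\]
The subgradients at $\bar p_i$ are the slopes of the acts tangent at $p_i$, so such data violate Definition~\ref{def:jdd} with $d(p)=\delta\cdot(\bar p-\bar p_0)$. Conversely, an act $d$ that violates Definition~\ref{def:jdd} vanishes at each $p_i$, hence at $p_0$, but not on all of $\dom\psi$. Its slope $\delta$ and the slopes $\lambda_i$ of the $f_i$ are then such data.

\section{Main Theorem}

\subsection{Axioms}

The two axioms are the following.\footnote{Identifying acts that have the same utilities does not change either axiom. For IE this is immediate. For IIA, write $uF$ for the image of a menu $F$ under the identification. Choosing one representative act for each affine function preserves unions and intersections, so IIA passes from menus to their images. Conversely, $u(F\cap G)\subseteq uF\cap uG\subseteq uF$, so by \eqref{eq:mono} the hypothesis of IIA passes from $F,G$ to $uF,uG$; and $u(F\cup G)=uF\cup uG$.}

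\begin{axiomiia}
For menus $F$ and $G$ that intersect, $F\sim F\cap G\sim G$ implies $F\cup G\sim F$.
\end{axiomiia}

\begin{axiomie}
Each menu $F$ has an \emph{ignorance equivalent}, that is, an act $h$ with $h\sim F\sim F\cup h$.
\end{axiomie}

\subsection{Main theorem}

\begin{theorem}[\citealp{dOM25}, Theorem 1]\label{thm:main}
For a preference $\succsim$ over menus, the following are equivalent:
\begin{enumerate}
\item $\succsim$ is rationally inattentive and satisfies IIA and IE;
\item $\succsim$ is represented by a canonical measure of uncertainty that satisfies JDD;
\item $\succsim$ is represented by a canonical measure of uncertainty that satisfies UHP.
\end{enumerate}
When these hold, and $u$ is fixed, only one canonical measure of uncertainty represents $\succsim$.
\end{theorem}

\subsection{Example}

A piecewise-linear version of the example in \citet[Section 3.3]{dOM25} shows how the three conditions fail together. Take two equally likely states, describe a belief by $x=p(\omega_1)-\frac12$, and let $\psi=|x|$. The acts $0$ and $x$ are both tangent to $\psi$ at the prior, so JDD fails. Both are optimal hyperplanes for the menu $\{0\}$, so UHP fails. The menus $\{0,2x\}$ and $\{0,-2x\}$ have $N_F=x$ and $N_F=-x$, so each is worth $0$, as is their intersection. Their union has $N_F=|x|$ and is worth $\frac12$, so IIA fails.

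\section{Proof}

Section~\ref{sec:hyper} records elementary properties of optimal hyperplanes. Section~\ref{sec:core} contains the main argument, which shows that statement 1 implies statement 3. Section~\ref{sec:converse} proves the converse, Section~\ref{sec:jdd} proves that statements 2 and 3 are equivalent, and Section~\ref{sec:unique} proves uniqueness.

We use three facts from \citet[Theorems 11.6, 23.4 and 12.1, respectively]{Roc70}. In the first two, $D\subseteq\Delta(\Omega)$ is convex and contains $p_0$.
\begin{description}
\item[(C1)] If $p_0\notin\ri D$, some affine function is zero at $p_0$, nonnegative on $D$, and not identically zero on $D$.
\item[(C2)] If $p_0\in\ri D$ and $W:D\to\mathbb R$ is concave, some affine $h$ satisfies $h\ge W$ on $D$ and $h(p_0)=W(p_0)$.
\item[(C3)] A convex lower-semicontinuous function $\Delta(\Omega)\to[0,\infty]$ is the supremum of the affine functions below it.
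\end{description}

\subsection{Optimal hyperplanes}\label{sec:hyper}

\begin{lemma}\label{lem:hyper}
Let $\psi\ge0$ represent $\succsim$, with $\psi(p_0)=0$. Let $h$ be an act with $N_F\le h$, and let $\pi\in\Pi(p_0)$.
\begin{enumerate}
\item[(a)] $V(F)\le h(p_0)$.
\item[(b)] $N_F=h$ on the support of $\pi$ if and only if $\pi$ is optimal for $F$ and $h$ is an optimal hyperplane for $F$.
\item[(c)] If $h$ is an optimal hyperplane for $F$, it is an ignorance equivalent of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $N_F\le h$ against an optimal distribution gives (a). Therefore
\[
\int N_F\,d\pi\le V(F)\le h(p_0)=\int h\,d\pi.
\]
The two ends are equal exactly when $N_F=h$ on the support of $\pi$, which is (b). For (c), $\psi\ge0$ gives $N_{F\cup h}=\max\{N_F,h-\psi\}\le h$. By \eqref{eq:mono} and (a), $V(F)\le V(F\cup h)\le h(p_0)$, and both ends equal $V(h)$.
\end{proof}

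\subsection{IIA and IE imply the Unique Hyperplane Property}\label{sec:core}

Let $\succsim$ satisfy statement 1, with any cost $c$ such that $\min c=0$. Define
\[
I(F)=\{f:F\cup f\sim F\},
\qquad
\psi^*(p)=\sup_{f\in I(0)}f(p).
\]
We have $\psi^*\ge0$ because $0\in I(0)$. Each $f\in I(0)$ has $f(p_0)=V(f)\le V(\{0,f\})=0$, so $\psi^*(p_0)=0$.

\begin{lemma}\label{lem:key}
If $F\subseteq G$ and $F\sim G$, then $I(F)=I(G)$. Consequently, every ignorance equivalent $h$ of a menu $F$ satisfies
\begin{equation}\label{eq:key}
\phi_F\le\sup_{f\in I(F)}f=h+\psi^*.
\end{equation}
\end{lemma}

\begin{proof}
If $f\in I(G)$, then $F\subseteq F\cup f\subseteq G\cup f\sim F$, so $f\in I(F)$ by \eqref{eq:mono}. If $f\in I(F)$, then $F\cup f\sim F\sim G$. The intersection of $F\cup f$ and $G$ lies between $F$ and $G$, so it is indifferent to both. IIA gives $G\cup f\sim G$, that is, $f\in I(G)$.

Now let $h$ be an ignorance equivalent of $F$. The menu $F\cup h$ contains both $F$ and $h$ and is indifferent to each. Hence
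\[
I(F)=I(F\cup h)=I(h)=h+I(0),
\]
where the last equality is from \eqref{eq:shift}. Taking suprema and noting that $F\subseteq I(F)$ gives \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:below}
For every $\pi\in\Pi(p_0)$, $\int\psi^*\,d\pi\le c(\pi)$.
\end{lemma}

\begin{proof}
Let $\pi$ have support $\{p_1,\dots,p_K\}$, and take any $f_1,\dots,f_K\in I(0)$. Add these acts to $\{0\}$ one at a time. By Lemma~\ref{lem:key}, each addition leaves both the value and the set $I(\cdot)$ unchanged. So $G=\{0,f_1,\dots,f_K\}$ has $V(G)=0$, and
\begin{equation}\label{eq:below}
\sum_i\pi(p_i)f_i(p_i)\le\int\phi_G\,d\pi-V(G)\le c(\pi).
\end{equation}
Take the supremum over each $f_i$ separately.
\end{proof}

We can now verify statement 3 for $\psi^*$.

\medskip\noindent\emph{$\psi^*$ represents $\succsim$.} Fix a menu $F$ and, by IE, an ignorance equivalent $h$. By \eqref{eq:key}, every $\pi\in\Pi(p_0)$ satisfies
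\[
\int(\phi_F-\psi^*)\,d\pi\le h(p_0)=V(F).
\]
If $\pi$ is optimal for $F$ under $c$, Lemma~\ref{lem:below} gives the reverse inequality. Thus $V(F)=\max_\pi\int(\phi_F-\psi^*)\,d\pi$, and $h$ is an optimal hyperplane for $F$.

\medskip\noindent\emph{$\psi^*$ satisfies UHP.} We have just found an optimal hyperplane for each menu. Any two optimal hyperplanes $h,h'$ for $F$ are ignorance equivalents of $F$, by Lemma~\ref{lem:hyper}(c). So \eqref{eq:key} gives $h+\psi^*=h'+\psi^*$, which says that $h=h'$ on $\dom\psi^*$.

\medskip\noindent\emph{$\psi^*$ is canonical.} As a supremum of affine functions, $\psi^*$ is convex and lower-semicontinuous. If $p_0\notin\ri(\dom\psi^*)$, then (C1) gives an act $h$ with $h(p_0)=0$ that is nonnegative and not identically zero on $\dom\psi^*$. Both $h$ and $0$ are then optimal hyperplanes for the menu $\{0\}$, contrary to UHP. \qed

\subsection{Unique Hyperplane Property implies IIA and IE}\label{sec:converse}

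Assume statement 3. Every menu has an optimal hyperplane, so IE follows from Lemma~\ref{lem:hyper}(c). Suppose that $F\sim F\cap G\sim G$, and let $h$ and $h'$ be optimal hyperplanes for $F$ and $G$. Both lie above $N_{F\cap G}$ and equal $V(F\cap G)$ at $p_0$, so they agree on $\dom\psi$ by UHP. Hence $N_{F\cup G}=\max\{N_F,N_G\}\le h$. By Lemma~\ref{lem:hyper}(a), $V(F\cup G)\le h(p_0)=V(F)$, and \eqref{eq:mono} gives IIA. \qed

\subsection{Joint-Directional Differentiability is equivalent to the Unique Hyperplane Property}\label{sec:jdd}

Let $\psi$ be canonical and represent $\succsim$.

Suppose that $\psi$ satisfies UHP, and take $p_i$, $f_i$ and $d$ as in Definition~\ref{def:jdd}. For the menu $F=\{f_1,\dots,f_K\}$, tangency gives $N_F\le0$ and $N_F\le-d$, both with equality at every $p_i$. Some $\pi\in\Pi(p_0)$ has its support in $\{p_1,\dots,p_K\}$. By Lemma~\ref{lem:hyper}(b), $0$ and $-d$ are optimal hyperplanes for $F$, so $d=0$ on $\dom\psi$. This is JDD.

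Suppose instead that $\psi$ satisfies JDD, and fix a menu $F$. On $\dom\psi$, define $W(q)=\sup_{\pi\in\Pi(q)}\int N_F\,d\pi$. Then $N_F\le W\le\max\phi_F$ and $W(p_0)=V(F)$, and $W$ is concave because distributions can be mixed. So (C2) provides an optimal hyperplane for $F$.

Let $h$ and $h'$ be two optimal hyperplanes for $F$. Let $\{p_1,\dots,p_K\}$ be the support of an optimal distribution, and choose $g_i\in F$ with $g_i(p_i)=\phi_F(p_i)$. We have $g_i-h\le\phi_F-h\le\psi$, with equality at $p_i$ by Lemma~\ref{lem:hyper}(b). Thus $g_i-h$ is tangent to $\psi$ at $p_i$, and so is $g_i-h'$. JDD, applied to $f_i=g_i-h$ and $d=h-h'$, gives $h=h'$ on $\dom\psi$. This is UHP. \qed

\subsection{Uniqueness}\label{sec:unique}

Assume statement 1, and let $\psi$ be any canonical measure of uncertainty that represents $\succsim$. We show that $\psi$ equals $\psi^*$, which depends only on $\succsim$ and $u$.

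If an act $f$ satisfies $f\le\psi$, then $N_{\{0,f\}}\le0$, so $f\in I(0)$ by Lemma~\ref{lem:hyper}(a) and \eqref{eq:mono}. By (C3), $\psi\le\psi^*$. In particular, both are infinite outside $\dom\psi$.

Let $p\in\dom\psi$. Since $p_0\in\ri(\dom\psi)$, the belief $p'=p_0-\epsilon(p-p_0)$ lies in $\dom\psi$ for small $\epsilon>0$, and some $\pi\in\Pi(p_0)$ has support $\{p,p'\}$. Lemma~\ref{lem:below}, applied to the cost defined by $\psi$, gives $\int\psi^*\,d\pi\le\int\psi\,d\pi<\infty$. Together with $\psi\le\psi^*$, this forces $\psi(p)=\psi^*(p)$. \qed

\section{Discussion of Main Theorem}

The only other proof of Theorem~\ref{thm:main} that we know is the original one, and the argument above does without four of its components.
\begin{enumerate}
\item \citet{dOM25} obtain posterior separability from the cost-recovery theorem of \citet{DDMO17}. Here the one-sided bound of Lemma~\ref{lem:below} suffices, because the ignorance equivalent supplies the matching bound on the value. No convexity, continuity or Blackwell monotonicity of $c$ is used.
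\item They make $\psi$ canonical by shrinking its domain inductively and then subtracting an affine function (their Proposition 3). Here $\psi^*$ is already canonical, since the condition on the relative interior follows from UHP for the menu $\{0\}$.
\item They derive JDD from IIA by studying the set of directions of non-differentiability and constructing two perturbed menus (their Lemmas 5 and 6). Here UHP is read off \eqref{eq:key}.
\item They prove uniqueness by showing that two representations differ by an affine function (their Lemma 7). Here every canonical representation is compared directly with $\psi^*$.
\end{enumerate}

The cost we construct is nevertheless the canonical cost of \citet{DDMO17}, which is given by the right side of
\[
\int\psi^*\,d\pi=\sup_F\left[\int\phi_F\,d\pi-V(F)\right].
\]
The first inequality in \eqref{eq:below} shows that the left side is at most the right side. The reverse holds because $\psi^*$ represents $\succsim$.

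\section{Related Literature and Discussion}

Theorem~\ref{thm:main} is due to \citet{dOM25}, who trace the two axioms and a partial characterization to \citet{dO14}. Several parts of our proof are also theirs. The set $I(0)$, the formula for $\psi^*$, the idea of translating a menu by its ignorance equivalent, and the argument for Lemma~\ref{lem:below} come from their Section 4.1. Our Sections~\ref{sec:converse} and~\ref{sec:jdd} are condensed, coordinate-free versions of their Sections 4.2, 4.4 and 4.5. What we add is identity \eqref{eq:key}, the direct passage from it to statement 3, and the uniqueness argument.

The term ``ignorance equivalent'' is due to \citet{MAS23}. Starting from a given cost function, they show that this act is unique, and they use it in place of the menu to study the addition of new acts. Lemma~\ref{lem:key} is an axiomatic counterpart of that use. The device of collecting all options that add nothing to a menu goes back to \citet{Kre79}, who works with an axiom stronger than IIA.

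Parts (a) and (b) of Lemma~\ref{lem:hyper} are weak duality and complementary slackness for the persuasion problem. These facts, and the construction of an optimal hyperplane from a supergradient of $W$, are standard; see \citet{CDL22} and \citet{DK24}. For a characterization of posterior separability from stochastic choice data rather than menu preferences, see \citet{Den22}.

\begin{thebibliography}{99}

\bibitem[Aumann and Maschler(1995)]{AM95}
Aumann, R.~J., and M.~Maschler. 1995. \emph{Repeated Games with Incomplete Information}. MIT Press.

\bibitem[Caplin, Dean, and Leahy(2022)]{CDL22}
Caplin, A., M.~Dean, and J.~Leahy. 2022. ``Rationally Inattentive Behavior: Characterizing and Generalizing Shannon Entropy.'' \emph{Journal of Political Economy} 130 (6): 1676--1715.

\bibitem[de Oliveira(2014)]{dO14}
de Oliveira, H. 2014. ``Axiomatic Foundations for Entropic Costs of Attention.'' Working paper.

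\bibitem[de Oliveira et~al.(2017)]{DDMO17}
de Oliveira, H., T.~Denti, M.~Mihm, and K.~Ozbek. 2017. ``Rationally Inattentive Preferences and Hidden Information Costs.'' \emph{Theoretical Economics} 12 (2): 621--654.

\bibitem[de Oliveira and Mensch(2025)]{dOM25}
de Oliveira, H., and J.~Mensch. 2025. ``Posterior-Separable Costs and Menu Preferences.'' arXiv:2511.09424.

\bibitem[Denti(2022)]{Den22}
Denti, T. 2022. ``Posterior Separable Cost of Information.'' \emph{American Economic Review} 112 (10): 3215--3259.

\bibitem[Dworczak and Kolotilin(2024)]{DK24}
Dworczak, P., and A.~Kolotilin. 2024. ``The Persuasion Duality.'' \emph{Theoretical Economics} 19. arXiv:1910.11392.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
Kamenica, E., and M.~Gentzkow. 2011. ``Bayesian Persuasion.'' \emph{American Economic Review} 101 (6): 2590--2615.

\bibitem[Kreps(1979)]{Kre79}
Kreps, D.~M. 1979. ``A Representation Theorem for `Preference for Flexibility'.'' \emph{Econometrica} 47 (3): 565--577.

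\bibitem[M\"uller-Itten, Armenter, and Stangebye(2023)]{MAS23}
M\"uller-Itten, M., R.~Armenter, and Z.~R. Stangebye. 2023. ``Rational Inattention via Ignorance Equivalence.'' Federal Reserve Bank of Philadelphia Working Paper 21-29, revised February 2023.

\bibitem[Rockafellar(1970)]{Roc70}
Rockafellar, R.~T. 1970. \emph{Convex Analysis}. Princeton University Press.

\end{thebibliography}

\end{document}
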